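\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Cl}{{\rm Cl}}
\newcommand{\ind}{{\rm ind}\,}
\begin{document}

\title{Gravity, torsion, Dirac field and computer algebra with the fewest square roots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a procedure for computing the Dirac equation on a four-dimensional spacetime, with or without torsion, that needs no orthonormal frame, and we determine exactly how many square roots such a computation requires. For a massive field the number is 0, 1 or 2, according as the Clifford algebra of the metric has index 1, 2 or 4. For the general metric, and for every metric with general axial torsion, the lower bound holds for all linear systems equivalent to the Dirac equation, of any size and order. For rational metrics a finite test decides whether roots can be avoided, and for rational metrics in two variables the procedure always reaches the optimum. The examples include spacetimes that have a root-free Dirac equation but no root-free tetrad.
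\end{abstract}

\section{Introduction}

Vulcanov \cite{V} described routines for REDUCE+EXCALC and MAPLE+GRTensorII which compute the Dirac equation on a curved spacetime with or without torsion. They start from an orthonormal frame and reduce the Dirac algebra to direct products of Pauli matrices. Normalizing the frame introduces up to four square roots that are absent from the metric, and these pass into the output. The computation then leaves the field of rational expressions. This matters because simplification largely determines the cost of spacetime calculations \cite{P}.

Orthonormal frames remain the usual starting point \cite{DI}, but there are alternatives. A complex null tetrad needs at most two roots, and for the Kerr metric it needs none \cite{C}. One can also use a matrix square root of the metric \cite{OP}, or position-dependent Dirac matrices \cite{W,GL,AR}. The last approach supplies the connection once the matrices are given, but does not say in which field they can be found. Finally, components can be eliminated to give smaller systems of higher order \cite{FG}. We know of no earlier lower bound on the number of roots for these methods.

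Here we find the exact minimum for every metric and torsion, and a formula that attains it (Theorems 1 and 2). It can be smaller than the minimum over all tetrads, real or complex. We then prove that elimination cannot lower it when the metric or the axial torsion is general (Theorem 3). In particular, no linear system equivalent to the massive Dirac equation of the general metric can be written with fewer than two roots. The facts we use about quadratic forms are classical. Brauer classes are known to obstruct the descent of ordinary differential equations \cite{HP}, and Lemma 2 below is an analogue of the absence of polynomial integrals for generic geodesic flows \cite{KM}.

Section 2 sets up the Pauli and Dirac algebra over a field of functions. Section 3 reviews the tetrad method and the algebraic tools. Section 4 contains the procedure and the proof that it is optimal. Section 5 treats general torsion and general metrics, and Section 6 lists examples. All results are derived by hand, and no implementation or timings are reported.

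Greek indices are coordinate indices and $a,b,c$ are frame indices, all running from 0 to 3. The indices $j,k$ are spatial. We put $\hbar=c=1$ and $G=\det(g_{\mu\nu})$. The mass $m$ is a constant.

\section{Pauli and Dirac matrices algebra over a field of functions}

Let $K$ be a field of functions that contains $\mathbb C$ and the components of the metric and torsion, and is closed under the $\partial_\mu$. We use only its structure as a field with four commuting derivations. All extension fields are required to be closed under the derivations too, which is automatic for algebraic extensions. An object is {\it over} $K$ if its components lie in $K$. Since $i\in K$, the signature plays no role, and null vectors may be complex.

Completing squares in $g^{\mu\nu}$ gives an orthogonal coframe $\vartheta^a$ over $K$, with squared lengths $q_a\ne0$ and dual frame $E_a$. We write
\[
g\simeq\langle q_0,q_1,q_2,q_3\rangle,\qquad \delta=q_0q_1q_2q_3 .
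\]
The element $\delta$ equals $G$ up to a square.

A {\it Dirac system} is a set of $4\times4$ matrices with $\gamma^\mu\gamma^\nu+\gamma^\nu\gamma^\mu=2g^{\mu\nu}$. We put $\gamma^a=\vartheta^a_\mu\gamma^\mu$. Let $\nabla$ be the metric connection with the given torsion, acting on the vector index. As in \cite{W,GL}, there are unique traceless matrices $\Omega_\mu$ with
\begin{equation}\label{conn}
\nabla_\mu\gamma^\nu+[\Omega_\mu,\gamma^\nu]=0 .
\end{equation}
Indeed, for constant matrices and a tetrad, the usual spin connection is a solution. By Pauli's theorem, any other Dirac system has the form $U^{-1}\gamma^\mu U$ with $\det U=1$ over an algebraic closure, and then $U^{-1}\Omega_\mu U+U^{-1}\partial_\mu U$ is a solution. Uniqueness holds because only scalars commute with all the $\gamma^\nu$.

The Dirac equation is $L\psi=0$, where
\[
L=L[\gamma]=iD-m,\qquad D=\gamma^\mu(\partial_\mu+\Omega_\mu).
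\]
We have just seen that
\begin{equation}\label{cov}
L[U^{-1}\gamma U]=U^{-1}L[\gamma]\,U\qquad(\det U=1).
\end{equation}
Also, if the $\gamma^\mu$ are over a field $F\supset K$, then so is $L$, because $\Omega_\mu$ is the unique solution of a linear system over $F$.

A {\it form of the Dirac equation over $F$} is an operator
\begin{equation}\label{form}
A^\mu\partial_\mu+B=T\,L\,S,\qquad A^\mu,B\in M_4(F).
\end{equation}
Here $T$ and $S$ are invertible matrices over any extension of $F$, so they may contain arbitrary radicals or transcendental functions. This covers all changes of tetrad, spinor basis and normalization. We denote by $\rho$ the least number of square roots that must be adjoined successively to $K$ to obtain such a field $F$.

To reach this minimum we replace $\sigma_1$ by a Pauli matrix with a parameter,
\[
X(w)=\begin{pmatrix}0&w\\1&0\end{pmatrix},\qquad X(w)^2=w,\qquad X(w)\sigma_3=-\sigma_3X(w).
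\]
Put
\[
s_1=\sqrt{q_0},\qquad s_2=\sqrt{q_2/q_1},\qquad v=q_3/q_1,\qquad J=iX(q_1)\sigma_3 .
\]
Then $J^2=q_1$, and $J$ anticommutes with $X(q_1)$ and $\sigma_3$. Hence the direct products
\begin{equation}\label{gam}
\gamma^0=s_1\,\sigma_3\otimes1,\quad
\gamma^1=X(q_1)\otimes1,\quad
\gamma^2=s_2\,J\otimes\sigma_3,\quad
\gamma^3=J\otimes X(v)
\end{equation}
anticommute and satisfy $(\gamma^a)^2=q_a$. They form a Dirac system.

\section{Review of the tetrad method and of the algebraic tools}

Let $\theta^a$ be an orthonormal coframe with dual frame $e_a$, and let $\hat\gamma^a$ be constant Dirac matrices. Define
\[
h=\eta_{ab}\,\theta^a\wedge d\theta^b,\qquad
C(\xi,\xi',\xi'')=g(\xi',\nabla_\xi\xi''-\nabla^{\rm LC}_\xi\xi'').
\]
The contorsion $C$ is linear in the torsion and is over $K$. The operator computed by a tetrad routine has the well-known expression
\begin{equation}\label{tet}
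\begin{split}
D={}&\hat\gamma^a\Big(e_a+\tfrac12{\rm div}\,e_a\Big)
+\tfrac14\sum_{a<b<c}h(e_a,e_b,e_c)\,\hat\gamma^a\hat\gamma^b\hat\gamma^c\\
&+\tfrac14\,C(e_a,e_b,e_c)\,\hat\gamma^a\hat\gamma^b\hat\gamma^c .
\end{split}
\end{equation}
To obtain it, split the term $\frac14\omega_{abc}\hat\gamma^a\hat\gamma^b\hat\gamma^c$, where $\omega_{abc}=g(e_b,\nabla^{\rm LC}_{e_a}e_c)$, into traces and a totally antisymmetric part. Then use $\omega^a{}_{ac}={\rm div}\,e_c$ and $\omega_{[abc]}=\frac16h(e_a,e_b,e_c)$.

A tetrad, orthonormal or null, has a constant Gram matrix. So if a tetrad exists over $F$, then $\delta$ is a square in $F$ and $g$ has a null vector over $F$. Throughout, null vectors are nonzero, and a quadratic form is {\it isotropic} if it has one.

Write $(a,b)$ for the algebra with two anticommuting generators of squares $a$ and $b$. A central simple algebra is a matrix algebra over a division algebra of dimension $n^2$. The number $n$ is its {\it index}, and the algebra is {\it split} if $n=1$. We need the following results, all in characteristic zero.

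\begin{itemize}
\item[(A)] The index is unchanged by purely transcendental extensions. For a finite extension $F'/F$, the index of $\mathcal A$ divides $[F':F]\,\ind(\mathcal A\otimes F')$ \cite{GS}. An anisotropic form stays anisotropic in purely transcendental extensions and, by Springer's theorem, in extensions of odd degree \cite{L}.
\item[(B)] The algebra $(a,b)$ is split exactly when $\langle1,-a,-b\rangle$ is isotropic \cite{L}. By Albert's theorem \cite[Theorem 16.5]{KMRT}, $(a,b)\otimes(c,d)$ has index 4 if $\langle a,b,-ab,-c,-d,cd\rangle$ is anisotropic, index 1 if this form is a sum of hyperbolic planes, and index 2 otherwise.
\item[(C)] (Tsen--Lang.) Over a field of transcendence degree $d$ over $\mathbb C$, every form in more than $2^d$ variables is isotropic \cite{L}.
\item[(D)] (Faddeev.) A Brauer class over $k(x)$ whose residues at all irreducible polynomials vanish comes from $k$. If $i\in k$, the residue of $(a,b)$ at a valuation $\nu$ is the square class of $a^{\nu(b)}b^{-\nu(a)}$ in the residue field \cite{GS}.
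\end{itemize}

We also use an elementary remark. A diagonal form over a purely transcendental extension of $\mathbb C$ is anisotropic if its entries are monomials in the generators, pairwise distinct modulo squares. This follows by comparing leading monomials.

The Clifford algebra $\Cl(g)$ over $K$ is generated by symbols $\gamma^a$ with the Dirac relations. Put $\omega=\gamma^0\gamma^1\gamma^2\gamma^3$, so that $\omega^2=\delta$. The pairs $\gamma^1\gamma^2,\gamma^1\gamma^3$ and $\gamma^0,\omega$ generate commuting subalgebras, and
\begin{equation}\label{cl}
\Cl(g)=(-q_1q_2,-q_1q_3)\otimes(q_0,\delta).
\end{equation}
Multiplying the form in (B) by $-q_1q_2q_3$, we find that the index of $\Cl(g)$ is governed by
\begin{equation}\label{alb}
Q=\langle q_0,q_1,q_2,q_3,-1,\delta\rangle .
\end{equation}
The next lemma is also classical.

\medskip\noindent{\bf Lemma 1.} {\it If $g$ is isotropic over $F(\sqrt\delta)$, then it is isotropic over $F$.}

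\medskip\noindent{\it Proof.} Suppose $g$ is anisotropic over $F$ and $\xi+\sqrt\delta\,\xi'$ is null, with $\xi,\xi'$ over $F$. Then $\xi\perp\xi'$ and $g(\xi,\xi)=-\delta\,g(\xi',\xi')\neq0$. The plane spanned by $\xi,\xi'$ has determinant $-\delta$ modulo squares. Its orthogonal plane therefore has determinant $-1$ and is isotropic, a contradiction. $\Box$

\section{The procedure for calculating the Dirac equation}

For the matrices (\ref{gam}), the Dirac operator is
\begin{equation}\label{main}
\begin{split}
D={}&\sum_a\gamma^a\left[E_a+\tfrac12\partial_\mu E_a^\mu+\frac{E_a(q_aG)}{4q_aG}
-\frac{E_a(q_1)}{4q_1}\,\sigma_3\otimes1-\frac{E_a(v)}{4v}\,1\otimes\sigma_3\right]\\
&+\tfrac14\sum_{a<b<c}h(E_a,E_b,E_c)\,\gamma^a\gamma^b\gamma^c
+\tfrac14\sum_{a,b,c}C(E_a,E_b,E_c)\,\gamma^a\gamma^b\gamma^c ,
\end{split}
\end{equation}
where $h=\sum_aq_a^{-1}\vartheta^a\wedge d\vartheta^a$. It contains no Christoffel symbols and no roots other than $s_1$ and $s_2$.

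To prove (\ref{main}), let $\Delta(w)={\rm diag}(w^{-1/4},w^{1/4})$, so that $X(w)=\sqrt w\,\Delta(w)^{-1}\sigma_1\Delta(w)$. With $U=\Delta(q_1)\otimes\Delta(v)$ we get $\gamma^a=\sqrt{q_a}\,U^{-1}\hat\gamma^aU$, where the $\hat\gamma^a$ are the constant matrices
\[
\sigma_3\otimes1,\qquad\sigma_1\otimes1,\qquad\sigma_2\otimes\sigma_3,\qquad\sigma_2\otimes\sigma_1 .
\]
Apply (\ref{tet}) to $\theta^a=\vartheta^a/\sqrt{q_a}$ and $e_a=\sqrt{q_a}E_a$, with $\eta$ the unit matrix, and conjugate by $U$ as in (\ref{cov}). The divergence of $e_a$ gives the second and third terms in the bracket. The matrix $U^{-1}E_a(U)$ gives the last two. This proves (\ref{main}).

What remains is to choose the coframe well, and to show that no other method does better.

\medskip\noindent{\bf Theorem 1.} {\it Let $F$ be an extension of $K$. If $m\ne0$, the following are equivalent, whatever the torsion:
\begin{itemize}
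\item[(i)] the Dirac equation has a form over $F$;
\item[(ii)] $\Cl(g)\otimes F$ is split;
\item[(iii)] over $F$ there are a unit covector and a null covector orthogonal to it.
\end{itemize}
If $m=0$, a form over $F$ exists exactly when $g$ is isotropic over $F$.}

\medskip\noindent{\it Proof.} (iii)$\Rightarrow$(i). Take the unit covector as $\vartheta^0$. Its orthogonal complement contains a hyperbolic plane. Since $i\in F$, this plane has an orthogonal basis $\vartheta^1,\vartheta^2$ with $q_1=q_2$. Then $s_1=s_2=1$, and (\ref{main}) is over $F$.

(ii)$\Rightarrow$(iii). By (B), $Q$ is a sum of hyperbolic planes over $F$. So is $\langle1,-1,1,-\delta,-1,\delta\rangle$. Witt cancellation gives $g\simeq\langle1,-1,1,-\delta\rangle$, which implies (iii).

(i)$\Rightarrow$(ii). The principal part of (\ref{form}) alone does not suffice here, because $T$ and $S$ are unrelated. We first recover the mass term. The matrices $A^a=\vartheta^a_\mu A^\mu=iT\gamma^aS$ are invertible and over $F$. Hence so are
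\[
\begin{split}
Z&=S^{-1}\omega S=q_0q_2\,(A^0)^{-1}A^1(A^2)^{-1}A^3,\\
Z'&=T\omega T^{-1}=q_1q_3\,A^0(A^1)^{-1}A^2(A^3)^{-1}.
\end{split}
\]
The chirality matrix $\omega/\sqrt\delta$ has square 1 and anticommutes with $D$, by (\ref{tet}) and (\ref{cov}). Therefore, as operators,
\[
\omega L\omega+\delta L=\sqrt\delta\,(-iD-m)\sqrt\delta+\delta(iD-m)
=-2m\delta-\tfrac i2\gamma^\mu(\partial_\mu\delta).
\]
Multiplying by $T$ on the left and $S$ on the right gives
\[
Z'(TLS)Z+\delta\,TLS=-2m\delta\,TS-\tfrac12A^\mu(\partial_\mu\delta).
\]
The left side is over $F$ and $m\ne0$, so $TS$ is over $F$. Then
\[
S^{-1}\gamma^\mu S=-i(TS)^{-1}A^\mu
\]
is a Dirac system over $F$. It defines a homomorphism $\Cl(g)\otimes F\to M_4(F)$. This is an isomorphism, because both algebras are simple of dimension 16.

Now let $m=0$ and suppose a form over $F$ exists. The matrices $S^{-1}\gamma^a\gamma^bS=q_a(A^a)^{-1}A^b$ are over $F$. So $(-q_1q_2,-q_1q_3)$ acts on $F^4$ and commutes with $Z$, where $Z^2=\delta$ and ${\rm tr}\,Z=0$. If $\delta$ is a square in $F$, this algebra acts on a two-dimensional eigenspace of $Z$. Otherwise it acts on $F^4$ viewed as a two-dimensional space over $F[Z]\simeq F(\sqrt\delta)$. In both cases it splits over $F(\sqrt\delta)$. By (B), $\langle q_1,q_2,q_3\rangle$ is isotropic over that field, and Lemma 1 shows that $g$ is isotropic over $F$.

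Conversely, if $g$ is isotropic over $F$, choose a coframe over $F$ with $q_1=q_2$. The matrices (\ref{gam}) built from the entries $q_a/q_0$ are over $F$. Call them $\gamma'^a$. Then $s_1\gamma'^a$ is a Dirac system for $g$. After division by $s_1$, equation (\ref{conn}) is a linear system over $F$. Hence $s_1^{-1}L=i\gamma'^\mu(\partial_\mu+\Omega_\mu)$ is over $F$. $\Box$

\medskip\noindent{\bf Theorem 2.} {\it For $m\ne0$ we have $2^\rho=\ind\Cl(g)$. Explicitly, $\rho=0$ exactly when (iii) holds over $K$, and $\rho\le1$ exactly when
\begin{equation}\label{one}
g^{\mu\nu}\xi_\mu\xi_\nu=x^2-\delta y^2
\end{equation}
has a nonzero solution $(\xi,x,y)$ over $K$. Otherwise $\rho=2$. For $m=0$ we have $\rho=0$ if $g$ is isotropic over $K$, and $\rho=1$ otherwise.

Moreover, suppose a form exists over a field reached from $K$ by a tower of purely transcendental and finite extensions. Then $2^\rho$ divides the product of the degrees of the finite steps.}

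\medskip\noindent{\it Proof.} Let $m\neq0$. By Theorem 1 and (A), the index divides the product of the degrees in any such tower. In particular it divides $2^\rho$. Index 1 gives $\rho=0$ by Theorem 1, and (\ref{main}) gives $\rho\le2$ always.

By (B) and (\ref{alb}), the index is at most 2 exactly when (\ref{one}) is solvable. We show that one root then suffices. We may assume that $\xi$ has nonzero length. Indeed, if $\xi=0$, then $\delta$ is a square and $x^2-\delta y^2$ takes every value. If $\xi$ is null, then $g$ takes the value 1.

Complete $\vartheta^0=\xi$ to an orthogonal coframe and rescale $y$, so that $q_0=x^2-\delta y^2$ with $\delta=q_0q_1q_2q_3$. Over $K(s_2)$, the covectors
\[
\frac{x}{q_0}\,\vartheta^0+iq_1s_2\,y\,\vartheta^3,\qquad s_2\vartheta^1+i\vartheta^2
\]
are unit and null respectively, and they are orthogonal. So Theorem 1 applies.

For $m=0$, the second covector shows that one root always suffices. The lower bound follows from Theorem 1 and (A). $\Box$

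\medskip
Thus cube roots, and transcendental exponentials or integrals, cannot replace the square roots. A change of variable such as $y=x^2$ is itself an extension of the field, and it counts with its degree.

For rational data the choice of coframe can be automated. Let $K=\mathbb C(x^0,\dots,x^3)$ and $m\ne0$, and rescale the $\vartheta^a$ so that each $q_a$ is a square-free polynomial. For each irreducible factor $f$ of $\delta$, let $I$ be the set of indices $a$ for which $f$ divides $q_a$. Put
\[
r_f=\prod_{a\in I}(q_a/f)\quad\hbox{if $|I|$ is even},\qquad
r_f=\prod_{a\notin I}q_a\quad\hbox{if $|I|$ is odd}.
\]

\medskip\noindent{\bf Proposition.} {\it We have $\rho=0$ exactly when each $r_f$ is a square in the function field of the hypersurface $f=0$. If the metric depends on one coordinate, then $\rho=0$. If it depends on two, then $\rho\le1$.}

\medskip\noindent{\it Proof.} Since $-1$ is a square, expanding (\ref{cl}) shows that the Brauer class of $\Cl(g)$ is $\sum_{a<b}(q_a,q_b)$. By the formula in (D), its residue at $f$ is $r_f$, and its residues at all other irreducible polynomials vanish. A split class has no residues.

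Conversely, if all residues vanish, (D) shows that the class comes from the field with one variable fewer. Its residues vanish there too, since adjoining a variable to a residue field does not kill a residue. By induction the class comes from $\mathbb C$, so it is split.

In one variable, (C) gives $g\simeq\langle1,-1,a,b\rangle$ and shows that $\langle a,b,-1\rangle$ is isotropic. Hence $\langle a,b\rangle$ takes the value 1, which is (iii). In two variables, (C) shows that $\langle q_0,q_1,q_2,q_3,-1\rangle$ is isotropic, so (\ref{one}) is solvable. $\Box$

\medskip
The procedure for a rational metric with algebraic numbers as constants is then as follows.
\begin{enumerate}
\item Diagonalize $g^{\mu\nu}$ without normalizing.
\item Test each $r_f$, by factoring $z^2-r_f$ over the function field of $f=0$.
\item If all tests succeed, find covectors satisfying (iii). If a test fails and the metric depends on two coordinates, find a unit covector $\vartheta^0$. Adapt the coframe to what was found.
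\item Evaluate (\ref{gam}) and (\ref{main}).
\end{enumerate}
In step 3 one makes an ansatz of increasing degree. Each degree gives a finite system of polynomial equations and inequations for constants, which is decidable. The Proposition guarantees termination.

The output is optimal whenever $\rho=0$ or the metric depends on at most two coordinates. In the remaining cases it has at most one root too many. There, (\ref{one}) is an exact criterion, but we have no algorithm that decides it.

\section{Dirac equation with general torsion or general metric}

The forms (\ref{form}) are first-order systems in four unknowns. A computer algebra system can also eliminate unknowns or introduce new ones, and this sometimes removes roots (see Example 6). We now show that it cannot do so for general data.

Consider any linear system of partial differential equations over $F$, with any finite number of unknowns and equations, of any order. Let $M$ be the module over $F[\partial_0,\dots,\partial_3]$ generated by the unknowns, with the equations as relations. The system is {\it equivalent to the Dirac equation} if, over some extension $\mathcal U$ of $F$, the module $\mathcal U\otimes_FM$ is isomorphic to that of $L$. This means that there are linear differential substitutions, with coefficients in $\mathcal U$, which carry each system into the other and are mutually inverse modulo the equations. We may take $\mathcal U$ algebraically closed.

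An element $u$ is {\it undetermined} over a field if $u$ and all its partial derivatives are algebraically independent over that field. This is how a computer algebra system treats a symbol $u(t,x,y,z)$. Write $t=x^0$ and assume $g^{00}\ne0$, which a linear change of coordinates can always arrange. We consider two cases.
\begin{itemize}
\item[(T)] The metric is arbitrary, and $C=C_0+u\,\varepsilon$, where $\varepsilon$ is a 3-form whose dual vector has nonzero length. The function $u$ is undetermined over the field generated by $g$, $C_0$, $\varepsilon$ and their derivatives.
\item[(G)] The torsion vanishes, and $g_{00}$ is undetermined over the field generated by the other nine components and their derivatives.
\end{itemize}

\noindent{\bf Theorem 3.} {\it Assume (T) or (G). If some linear system over $F$ is equivalent to the Dirac equation, then the Dirac equation has a form over $F$. Consequently the lower bounds of Theorem 2 hold for all equivalent linear systems.}

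\medskip
We first write $L\psi=0$ as $\partial_t\psi=H\psi$, where $H=\alpha^j\partial_j+\beta$. An operator is called {\it spatial} if it contains no $\partial_t$. In both cases there are an algebraically closed field $k$, closed under the derivations, and an element $u$ undetermined over $k$, such that
\begin{equation}\label{ham}
H=H_0+\sum_Ju_JH_J .
\end{equation}
The sum is finite, the $u_J$ are spatial derivatives of $u$ (including $u$ itself), and $H_0$, $H_J$ are spatial operators over $k$.

In case (T), let $k$ be the algebraic closure of the field named in the hypothesis. By (\ref{tet}), the sum in (\ref{ham}) is $uY$, where $Y$ is an invertible matrix over $k$.

In case (G), define $k$ in the same way and write
\[
ds^2=u^2dt^2-\sum_{l=1}^3(\theta^l)^2,\qquad \theta^l=\theta^l_j(dx^j+N^jdt).
\]
Here $\theta^l_j$ and $N^j$ lie in $k$, and the lapse $u$ is undetermined over $k$. The vectors $ue_0$ and $e_l$, the 3-form $h$, and the functions $u\,{\rm div}\,e_0$ and ${\rm div}\,e_l-e_l(u)/u$ are all over $k$. Multiplying the Dirac equation by $-iu\hat\gamma^0$ and using (\ref{tet}), we obtain
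\[
H=H_0-u(\kappa^j\partial_j+Y)-\tfrac12(\partial_ju)\kappa^j,\qquad \kappa^j=\hat\gamma^0\hat\gamma^le_l^j,
\]
with a matrix $Y$ over $k$. The matrix $\kappa\cdot\zeta$ is invertible for generic $\zeta$, since its square is $\sum_l(e_l^j\zeta_j)^2$.

\medskip\noindent{\bf Lemma 2.} {\it Assume (T) or (G). Let $P$ be a spatial $4\times4$ matrix differential operator, with coefficients in any extension field, such that
\begin{equation}\label{sym}
\partial_tP=[H,P],
\end{equation}
where $\partial_t$ acts on the coefficients. Then $P$ has order zero.}

\medskip\noindent{\it Proof.} For $r\ge0$, let $k_r$ be the algebraic closure of the field generated over $k$ by the derivatives of $u$ that contain at most $r$ time derivatives. Put $k_{-1}=k$ and $k_\infty=\bigcup k_r$. Let $V$ be the $k_\infty$-span of the coefficients of $P$ and all their derivatives.

\smallskip
{\it Step 1: $V$ has finite dimension.} Let $n$ be the order of $P$. Let $p_l(\xi)$ be the part of degree $l$ obtained by replacing $\partial_j$ with $\xi_j$. The terms of degree $l+1$ and $l$ in (\ref{sym}) read
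\begin{align}
[\alpha\cdot\xi,p_l]&=\hbox{terms in $p_{l+1},\dots,p_n$ and their derivatives},\label{e1}\\
\partial_tp_l-\alpha^j\partial_jp_l-[\alpha\cdot\xi,p_{l-1}]&=\hbox{terms in $p_l,\dots,p_n$ with no $\partial_\mu$ on them}.\label{e2}
\end{align}
The Dirac relations give $g^{00}(\alpha\cdot\xi)^2+2g^{0j}\xi_j(\alpha\cdot\xi)+g^{jk}\xi_j\xi_k=0$. So for generic $\xi$, the matrix $\alpha\cdot\xi$ is diagonalizable, with two eigenvalues $\lambda_\pm$, and the covectors $\pi_\pm=(\lambda_\pm,\xi)$ are null. Let $\Pi_\pm$ be the spectral projectors. Differentiating $(\alpha\cdot\xi-\lambda_\pm)\Pi_\pm=0$ in $\xi_j$ gives
\[
\Pi_\pm\alpha^j\Pi_\pm=\frac{\partial\lambda_\pm}{\partial\xi_j}\,\Pi_\pm .
\]

Take all $\xi\in\mathbb Q^3$ with $\lambda_+\ne\lambda_-$. Differentiate (\ref{e1}) once, and multiply (\ref{e2}) on both sides by $\Pi_\pm$, which removes $p_{l-1}$. The result is a first-order linear system over $k_\infty$ for the coefficients of $p_l$, with sources built from $p_{l+1},\dots,p_n$. At a covector $\zeta\neq0$ over $k_\infty$, a polynomial $p$ in the kernel of its principal symbol satisfies
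\[
[\alpha\cdot\xi,p(\xi)]=0,\qquad
\Big(\zeta_0-\zeta_j\frac{\partial\lambda_\pm}{\partial\xi_j}\Big)\Pi_\pm\,p(\xi)\,\Pi_\pm=0 .
\]
The scalar factor vanishes only if $\zeta$ is orthogonal to $\pi_\pm$. The null cone is irreducible and lies in no hyperplane, so both factors are nonzero for a Zariski dense set of $\xi\in\mathbb Q^3$. Hence $p=0$.

The symbol is thus injective at every $\zeta\ne0$. By the Nullstellensatz, every derivative of $p_l$ of sufficiently high order is a combination of lower derivatives of $p_l$ and derivatives of $p_{l+1},\dots,p_n$. Descending induction on $l$ completes the step.

\smallskip
{\it Step 2: the linear relations do not involve $u$.} By (\ref{sym}), $V$ is spanned by the coefficients of $P$ and their spatial derivatives. Call these the {\it jets}, and choose a basis $y_1,\dots,y_d$ of $V$ among them. Each jet has an expansion $z=\sum c_iy_i$.

All the $c_i$, for all jets, lie in a single field $k_r$. Indeed, it is enough to check this for the coefficients of $P$ and for the $\partial_jy_i$, because $k_r$ is closed under spatial derivatives. Take the least such $r$, and suppose $r\ge0$.

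By (\ref{sym}) and (\ref{ham}), the time derivative of a jet is a combination of jets over $k_0$. Differentiating $z=\sum c_iy_i$ in $t$ therefore gives $\partial_tc_i\in k_r$. On the other hand,
\[
\partial_tc_i=(\hbox{element of }k_r)+\sum_w\frac{\partial c_i}{\partial w}\,\partial_tw,
\]
where $w$ runs over the derivatives of $u$ with exactly $r$ time derivatives. The $\partial_tw$ are algebraically independent over $k_r$. So all $\partial c_i/\partial w$ vanish, and $c_i\in k_{r-1}$. This contradicts the choice of $r$. Hence every jet lies in the $k$-span $V_0$ of the $y_i$.

\smallskip
{\it Step 3: $P$ commutes with the $u$-dependent part of $H$.} The space $V_0$ is closed under the $\partial_j$. For $z\in V_0$ there is a unique expansion
\[
\partial_tz=z'+\sum_Ju_J\,R_Jz,\qquad z',\,R_Jz\in V_0 .
\]
The maps $R_J$ are $k$-linear, and only finitely many are nonzero. Suppose some $R_J\ne0$, and let $e$ be the largest order $|J|$ for which this happens. In $\partial_1\partial_tz=\partial_t\partial_1z$, the derivatives of $u$ of order $e+1$ occur only on the left, in the sum $\sum_{|J|=e}(\partial_1u_J)R_Jz$. So these $R_J$ vanish, a contradiction. Thus all $R_J=0$. Applied to the coefficients of $P$, this says that $[\sum_Ju_JH_J,P]$ vanishes identically in the symbols $u_J$.

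\smallskip
{\it Step 4: $n=0$.} Replace each spatial derivative $u_J$ by $\zeta^J$, as for $u=e^{\zeta\cdot x}$, and take the terms of highest total degree in $(\xi,\zeta)$. We obtain
\[
b(\xi,\zeta)\,p_n(\xi)=p_n(\xi+\zeta)\,b(\xi,\zeta),
\]
where $b=Y$ in case (T) and $b=-\kappa\cdot(\xi+\zeta/2)$ in case (G). If $n\ge1$, setting $\xi=0$ gives $p_n(\zeta)\,b(0,\zeta)=0$. Since $b(0,\zeta)$ is generically invertible, $p_n=0$. This contradicts the definition of $n$. $\Box$

\medskip\noindent{\it Proof of Theorem 3.} The equivalence provides a column $\psi$ of four elements of $\mathcal U\otimes M$ which generate this module, with defining relations $L[\gamma]\psi=0$. Since $\partial_t-H$ is monic in $\partial_t$, the module is free on $\psi$ over the ring of spatial operators. This has two consequences. The span $W$ of the components of $\psi$ over $\mathcal U$ has dimension 4. Also, the relations of order at most one among these components are exactly the combinations of the rows of $L$.

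We show that $W$ has a basis in $M$. Fix an ordered $F$-basis of $M$, and let $\chi$ be the reduced echelon basis of $W$. Suppose a coordinate $c$ of $\chi$ is not in $F$.

The ring $\mathcal U\otimes_F\mathcal U$ is reduced, so some minimal prime avoids $c\otimes1-1\otimes c$. In characteristic zero, minimal primes are stable under derivations. Let $\mathcal U'$ be the algebraic closure of the fraction field of the quotient. The first factor makes $\mathcal U'$ an extension of $\mathcal U$. The second gives an embedding $\tau:\mathcal U\to\mathcal U'$ which fixes $F$, commutes with the derivations, and moves $c$.

Now $\tau$ fixes the metric and the torsion. So $\tau\gamma$ is a Dirac system for the same data, and $L[\tau\gamma]\,\tau\psi=0$. Write $\tau\gamma=U^{-1}\gamma U$ with $\det U=1$. By (\ref{cov}), $L[\gamma]\,U\tau\psi=0$ in $\mathcal U'\otimes M$.

By freeness, $U\tau\psi=P\psi$ for a spatial operator $P$, and $P$ satisfies (\ref{sym}). By Lemma 2, $P$ is a matrix. Hence $\tau W$ and $W$ span the same subspace over $\mathcal U'$. The reduced echelon basis is unique, so $\tau\chi=\chi$. This contradicts $\tau c\ne c$.

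Therefore $\chi$ lies in $M$, and $\psi=S\chi$ with $S$ invertible. The twenty components of $\chi$ and $\partial_\mu\chi$ lie in $M$, so their space of linear relations has a basis over $F$. That space is the row space of $LS$. Hence $TLS$ is over $F$ for some invertible $T$. $\Box$

\section{Some specific results}

Unless stated otherwise, $m\ne0$, and the torsion is arbitrary with components in $K$. When undetermined functions appear, we take $K$ to be generated by them and their derivatives over the field of the remaining data, on which they do not depend.

\medskip\noindent{\bf 1.} {\it Lema\^{\i}tre--Tolman--Bondi and Robertson--Walker spacetimes.} These have line elements of the form
\[
ds^2=dt^2-\frac{dr^2}{w(t,r)}-R(t,r)^2(d\theta^2+\sin^2\theta\,d\phi^2).
\]
Let $K$ contain $w$, $R$ and $\sin\theta$. The coframe $(dt,\,R\,d\theta,\,R\sin\theta\,d\phi,\,dr)$ has $q=(1,-1,-1,-w)$, so $s_1=s_2=1$ and
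\[
\gamma^0=\sigma_3\otimes1,\quad\gamma^1=-i\sigma_2\otimes1,\quad
\gamma^2=i\sigma_1\otimes\sigma_3,\quad\gamma^3=i\sigma_1\otimes X(w).
\]
Here $h=0$. With $\Sigma=1\otimes\sigma_3$, formula (\ref{main}) gives
\[
\begin{split}
D={}&\gamma^0\Big(\partial_t+\frac{\dot R}{R}-\frac{\dot w}{4w}(1+\Sigma)\Big)
+\frac{\gamma^1}{R}\Big(\partial_\theta+\frac12\cot\theta\Big)
+\frac{\gamma^2}{R\sin\theta}\,\partial_\phi\\
&+\gamma^3\Big(\partial_r+\frac{R'}{R}-\frac{w'}{4w}\Sigma\Big)
+\frac14\,C(E_a,E_b,E_c)\,\gamma^a\gamma^b\gamma^c .
\end{split}
\]
So $\rho=0$. By contrast, every tetrad involves $\sqrt w$, since $G=-R^4\sin^2\theta/w$.

The difference can survive all rational substitutions. Let $R$ be rational, let $w$ be a square-free polynomial in $r$ of degree at least 3, and use $\tan(\theta/2)$ as a coordinate. A rational change of coordinates making a tetrad rational would give a nonconstant rational map from affine space to the curve $z^2=w(r)$. This is impossible, because the curve has positive genus.

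\medskip\noindent{\bf 2.} {\it McCrea static spacetime.} We write this example of \cite{V} as
\[
ds^2=A_1dt^2-dx^2-A_2dy^2-A_3dz^2,
\]
with undetermined functions $A_j(x)$, and put $a_j=A_j'/A_j$. The coframe $(dx,dy,dz,dt)$ gives $s_1=i$, $s_2=\sqrt{A_2/A_3}$ and $v=-A_2/A_1$. Then
\[
\begin{split}
D={}&\gamma^0\Big(\partial_x+\frac{a_1+a_2+a_3}{4}+\frac{a_2}{4}\,\sigma_3\otimes1+\frac{a_1-a_2}{4}\,1\otimes\sigma_3\Big)\\
&+\gamma^1\partial_y+\gamma^2\partial_z+\gamma^3\partial_t+\frac14\,C(E_a,E_b,E_c)\,\gamma^a\gamma^b\gamma^c .
\end{split}
\]
The form $\langle1,A_1,A_2,A_3\rangle$ is anisotropic, so $\rho=1$, even for $m=0$. The diagonal orthonormal frame uses three roots. Every tetrad needs at least two, because $g$ stays anisotropic over $K(\sqrt\delta)$ by Lemma 1. If the $A_j$ are rational functions instead, the Proposition gives $\rho=0$.

\medskip\noindent{\bf 3.} {\it Static spherically symmetric spacetimes.} Let
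\[
ds^2=A\,dt^2-B\,dr^2-r^2(d\theta^2+\sin^2\theta\,d\phi^2).
\]
The angular part is a hyperbolic plane, so the massless equation needs no root. For $m\neq0$, Witt cancellation reduces (iii) to the condition that $\langle A,B\rangle$ takes the value 1. For undetermined $A(r)$ and $B(r)$ this fails, and $\rho=1$. For rational $A$ and $B$ it holds by (C).

For instance, take the wormhole metric of \cite{DS}, with $f=1-2M/r$, $A=f+\lambda^2$ and $B=1/f$. Then $\vartheta^0=(A\,dt+dr)/\lambda$ is a rational unit covector orthogonal to the spheres. So $\rho=0$, although every tetrad involves $\sqrt{A/f}$.

\medskip\noindent{\bf 4.} {\it Conformally static, Taub--NUT and G\"odel spacetimes.} The remaining metrics of \cite{V} are sums of two hyperbolic planes over the field of the functions appearing in their line elements. For example, Taub--NUT has
\[
g\simeq\langle U,\,-U,\,-(t^2+l^2),\,-(t^2+l^2)\rangle .
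\]
So $\rho=0$, and the roots $\sqrt U$ and $\sqrt{t^2+l^2}$ in the output of \cite{V} can be removed. In these three cases a complex null tetrad achieves the same.

\medskip\noindent{\bf 5.} {\it The general metric.} Let all ten components be undetermined, and let the torsion be either zero or undetermined. Completing squares expresses the ten components birationally in terms of the $q_a$ and six triangular entries. So $K$ is purely transcendental over $\mathbb C(q_0,\dots,q_3)$, and the $q_a$ are independent variables. The entries of (\ref{alb}) are then monomials, pairwise distinct modulo squares, and $Q$ is anisotropic.

Hence $\rho=2$ for $m\ne0$, and $\rho=1$ for $m=0$. By Theorem 3, no equivalent linear system of any size or order can be written with fewer roots.

\medskip\noindent{\bf 6.} {\it Minkowski spacetime in squared coordinates, with and without torsion.} With $y_a=(x^a)^2$ and $K=\mathbb C(y_0,\dots,y_3)$, the flat metric becomes
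\[
ds^2=\sum_a\eta_{aa}\,\frac{dy_a^2}{4y_a}.
\]
The same monomial argument gives $\rho=2$. Without torsion, however, eliminating one Weyl spinor as in \cite{FG} leaves two Klein--Gordon equations, and these are over $K$. So Theorem 3 fails if both (T) and (G) are dropped.

Now add an axial torsion with an undetermined amplitude $u$, as in (T), and adjoin $u$ and its derivatives to $K$. The extension is purely transcendental, so $\rho$ is still 2. This time Theorem 3 applies, and every equivalent linear system needs both roots.

\end{document}
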